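\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbT}{\mathbb T}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\1}{\mathbf 1}

\title{Sharp finite-volume structure of planar\\ FK-percolation and Potts measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $q$-state Potts model in a box of size $n$ in $\bbZ^2$, at any temperature at which it has several phases. We prove that, under any boundary conditions, its restriction to the central box of size $r$ is within total variation distance $Cr/\sqrt n$ of a mixture of pure phases. This order is optimal for all $r\le\sqrt n$. The same holds for critical FK-percolation with any real $q>4$.

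At the first-order transition point, this makes quantitative the theorem of Glazman and Manolescu on the structure of Gibbs measures. Below the critical temperature, it removes the polynomial loss from the bound of Coquille, Duminil-Copin, Ioffe and Velenik. The upper bound comes from a Peierls estimate, obtained by reflection positivity, and from independent shifts of the interfaces along order $n$ concentric circuits.
\end{abstract}

\tableofcontents

\section{Introduction}

The $q$-state Potts model on $\bbZ^2$ undergoes a phase transition at $T_c(q)=1/\log(1+\sqrt q)$ \cite{BD}. Below $T_c(q)$ it has $q$ ordered phases. At $T_c(q)$ the Gibbs measure is unique if $q\le4$ \cite{DST}, while for $q>4$ the ordered phases coexist with a disordered one \cite{DGHMT}.

There are no other extremal Gibbs measures. This is due to Aizenman \cite{Aiz} and Higuchi \cite{Hig} for $q=2$, and to Coquille, Duminil-Copin, Ioffe and Velenik \cite{CDIV} for $T<T_c(q)$. The case $T=T_c(q)$, $q>4$ is the main theorem of Glazman and Manolescu \cite{GM}, who also treat FK-percolation.

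The reason behind these theorems is that an interface of length $n$ fluctuates by $\sqrt n$. Whatever the boundary conditions on a box of size $n$, a central window of size $r$ should therefore meet an interface with probability at most of order $r/\sqrt n$. For $T<T_c(q)$ this is known up to a polynomial loss. For the Ising model, Coquille and Velenik \cite{CV} obtain an error $n^{-\delta}$ when $r=n^\alpha$ and $\delta<\frac12-\alpha$. For general $q$, the error in \cite{CDIV} is $n^{-1/2+14\eps}$ when $r=n^\eps$.

At $T_c(q)$ with $q>4$, the proof of \cite{GM} gives no rate. Dober, Glazman and Ott \cite{DGO1,DGO2} have since found the scaling limits of the interfaces under order--disorder and order--order Dobrushin conditions. To our knowledge, no rate was available for general boundary conditions.

The present paper proves the bound $r/\sqrt n$, with no loss, in all these cases.

\subsection{Results for the Potts model}

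Let $\La_n$ be the subgraph of $\bbZ^2$ induced by $[-n,n]^2$, and let $\partial\La_n$ be its set of boundary vertices. For $\tau\in\{0,1,\dots,q\}^{\partial\La_n}$, let $\mu^\tau_{\La_n}$ be the measure on $\{1,\dots,q\}^{\La_n}$ given by
\[
\mu^\tau_{\La_n}[\sigma]\propto\exp\Big(-\tfrac1T\sum_{u\sim v}\1_{\{\sigma_u\ne\sigma_v\}}\Big)\,
\1_{\{\sigma_u=\tau_u\text{ whenever }\tau_u\ne0\}}.
\]
For $0\le i\le q$, write $\mu^i$ for the infinite-volume limit with $\tau\equiv i$. Thus $\mu^0$ is the free measure and $\mu^1,\dots,\mu^q$ are the monochromatic ones.

Denote by $\|\mu-\nu\|_r$ the total variation distance between the restrictions of $\mu$ and $\nu$ to $\La_r$. Set
\[
\Delta_{\rm Potts}(n,r)=\max_\tau\,\min_\la\,\Big\|\mu^\tau_{\La_n}-\sum_{i=0}^q\la_i\mu^i\Big\|_r,
\]
where $\la$ ranges over probability vectors.

\begin{thm}\label{thm:potts}
Let $q\ge2$ be an integer. Assume that $T<T_c(q)$, or that $T=T_c(q)$ and $q>4$. There exist $c,C>0$ such that, for all $n$ large enough and $1\le r\le n$,
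\[
c\,\min\Big\{1,\frac r{\sqrt n}\Big\}\le\Delta_{\rm Potts}(n,r)\le C\,\min\Big\{1,\frac r{\sqrt n}\Big\}.
\]
In the upper bound, $\la$ may be chosen independently of $r$.
\end{thm}

The theorem covers every pair $(q,T)$ with more than one Gibbs measure. It shows that a window is asymptotically in a mixture of pure phases, for all boundary conditions, exactly when $r=o(\sqrt n)$. By the spatial Markov property, the upper bound holds in any domain containing $\La_n$.

\subsection{Results for FK-percolation}

Let $p\in(0,1)$, $q\ge1$ and $y=p/(1-p)$. For a partition $\xi$ of $\partial\La_n$, the FK-percolation measure is
\[
\phi^\xi_{\La_n}[\omega]\propto y^{|\omega|}q^{k(\omega^\xi)},\qquad\omega\in\{0,1\}^{E(\La_n)}.
\]
Here $|\omega|$ is the number of open edges, and $k(\omega^\xi)$ is the number of clusters once each class of $\xi$ has been identified to a point. Write $\phi^0$ and $\phi^1$ for the free and wired infinite-volume measures. They differ only if $q>4$ and $p=p_c(q)=\sqrt q/(1+\sqrt q)$. Set
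\[
\Delta_{\rm FK}(n,r)=\max_\xi\,\min_{\la\in[0,1]}\big\|\phi^\xi_{\La_n}-\la\phi^0-(1-\la)\phi^1\big\|_r .
\]

\begin{thm}\label{thm:fk}
Let $q>4$ be real and $p=p_c(q)$. Then the conclusions of Theorem~\ref{thm:potts} hold for $\Delta_{\rm FK}(n,r)$.
\end{thm}

The results of \cite{GM} are not used for the upper bounds, so we obtain a new proof of them on $\bbZ^2$.

\begin{cor}\label{cor:gibbs}
For parameters as above, every Gibbs measure and every thermodynamic limit is a convex combination of $\mu^0,\dots,\mu^q$ for the Potts model, and of $\phi^0,\phi^1$ for FK-percolation.
\end{cor}

\begin{rem}
We treat only the nearest-neighbour models on $\bbZ^2$. We prove no rate for the other lattices and the loop $O(n)$ model considered in \cite{GM}, and we do not address the problem of finite-range interactions raised in \cite{CDIV}.
\end{rem}

We now sketch the proof of the upper bounds. We reveal the interfaces attached to the boundary and integrate out everything else.

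The first step is to show that these interfaces have total length $O(n)$. As in \cite{CV,CDIV,GM}, we compare the cost of long interfaces with the cost $e^{Cn}$ of changing the boundary conditions. At $T_c(q)$ the usual block argument fails, since the surroundings of a block can force an interface through it. We use instead chessboard estimates \cite{FILS,Bis}, applied to the oriented loops of Baxter, Kelland and Wu \cite{BKW}. For large $q$, chessboard estimates were already used at this point by Koteck\'y and Shlosman \cite{KS}.

Consequently, among order $n$ concentric circuits, a positive fraction meet the interfaces in a bounded number of places. The part of the interfaces inside such a circuit can be shifted by one unit at a bounded cost. Arguments of this kind go back to Bricmont, Lebowitz and Pfister \cite{BLP}, and to the low-temperature surgery of Dobrushin and Shlosman \cite{DS}. Spreading a shift over many circuits is the idea behind the Mermin--Wagner theorem; see \cite{MP} for a version with hard constraints.

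To reach the optimal order, we show that order $n$ of the shifts are conditionally independent fair coins. This uses a counting argument in the style of Kesten's pattern theorem \cite{Kes}, and an expansion similar to the one by which Ott and Velenik \cite{OV} derive renewals from mixing. The central part of the interfaces is thus translated by a random walk with order $n$ steps. Ornstein--Zernike theory enters only in the lower bounds, through \cite{CIV,DGO1}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:back} collects the background. Section~\ref{sec:prep} defines the revealed interfaces, bounds their length and describes their law. The shifting argument is carried out in Section~\ref{sec:shift}. The upper bounds and Corollary~\ref{cor:gibbs} are deduced in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Background}\label{sec:back}

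We work throughout in one of two cases.
\begin{itemize}
\item[] \emph{Case I:} $q>4$ is real and $p=p_c(q)$.
\item[] \emph{Case II:} $q\ge2$ is an integer and $p>p_c(q)$.
\end{itemize}
With $p=1-e^{-1/T}$, they correspond to $T=T_c(q)$ and $T<T_c(q)$. Constants $c,C>0$ depend only on $p$ and $q$ and may change from line to line, and $n$ is assumed large. Distances are in the supremum norm, and an edge is located at its midpoint.

\subsection{FK-percolation}

We use freely the spatial Markov property, the comparison between boundary conditions, finite energy and planar duality; see \cite{Gri}. For a set of edges $X$, let $\phi^0_X$ and $\phi^1_X$ be the measures on $X$ with all other edges closed and open, respectively. For infinite $X$ they are defined as monotone limits. We have $\phi^0_X\le_{\rm st}\phi^0$ and $\phi^1_X\ge_{\rm st}\phi^1$ on $X$.

\paragraph{Exponential decay.}
In Case I, by \cite{DST,DGHMT},
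\begin{equation}\label{eq:exp}
\phi^0[0\leftrightarrow\partial\La_k]\le e^{-ck}\qquad\text{for all }k\ge1,
\end{equation}
and the same holds for dual connections under $\phi^1$. In Case II, by \cite{BD} and \cite[Theorem 1.2]{DRT}, the probability of a dual connection from the centre of $\La_k$ to its boundary is at most $Ce^{-ck}$ under \emph{any} boundary conditions. In both cases $\theta:=\phi^1[0\leftrightarrow\infty]>0$.

\paragraph{Mixing.}
If $X$ and $X'$ coincide in $\La_k$, then
\begin{equation}\label{eq:mix}
\|\phi^1_X-\phi^1_{X'}\|_{k/2}\le Ce^{-ck},\quad\text{and in Case I also}\quad
\|\phi^0_X-\phi^0_{X'}\|_{k/2}\le Ce^{-ck}.
\end{equation}
Indeed, in the standard increasing coupling of $\phi^0_{X\cap\La_k}$ and $\phi^0_X$, the two configurations agree away from the clusters of $\partial\La_k$ in the larger one. These reach $\La_{k/2}$ with probability at most $Ce^{-ck}$. The statement for $\phi^1$ is dual.

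\subsection{Boundary weights and the Edwards--Sokal coupling}

We treat the two models together by considering the measures
\begin{equation}\label{eq:P}
\bbP[\omega]\propto B(\omega)\,y^{|\omega|}q^{k(\omega)},\qquad\omega\in\{0,1\}^{E(\La_n)}.
\end{equation}
Here $B\ge0$ depends only on the partition of $\partial\La_n$ into clusters of $\omega$, and closing an edge divides $B$ by at most $q$. All our bounds are uniform in $B$. The measure $\phi^\xi_{\La_n}$ corresponds to $B=q^{k(\omega^\xi)-k(\omega)}$.

Given $\tau$, call $u\in\partial\La_n$ coloured if $\tau_u\ne0$. Let $B(\omega)=0$ if $\omega$ connects two boundary vertices of different colours. Otherwise let $B(\omega)=q^{-j}$, where $j$ is the number of clusters containing a coloured vertex. By the Edwards--Sokal coupling \cite{Gri}, a sample of $\mu^\tau_{\La_n}$ is obtained from $\omega\sim\bbP$ by giving these $j$ clusters their boundary colours, and all others independent uniform colours.

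Similarly, $\mu^0$ is obtained by colouring the clusters of $\phi^0$ uniformly. For $i\ge1$, $\mu^i$ is obtained from $\phi^1$ by giving colour $i$ to the infinite cluster and uniform colours to the others.

\subsection{Loop representation}

The \emph{tile} of an edge $e$ is the square with diagonals $e$ and $e^*$. We identify edges with their tiles. Two edges are \emph{adjacent} if their tiles share a side, and connectedness of sets of tiles refers to this notion.

Each tile carries two arcs joining midpoints of its sides. They turn around the two dual corners if $e$ is open, and around the two primal corners if $e$ is closed. The arcs form loops, each of which separates a primal cluster from a dual one. By Euler's formula,
\begin{equation}\label{eq:euler}
y^{|\omega|}q^{k(\omega)}\propto(y/\sqrt q)^{|\omega|}\sqrt q^{\,\#\text{loops}},
\end{equation}
and $y=\sqrt q$ in Case I.

A loop is \emph{elementary} if it consists of the four arcs around one primal or dual vertex. We will often use the following observation.
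\begin{itemize}
\item[($\ast$)] A piece of loop whose tiles are all in the same state turns around a single vertex. It is thus an elementary loop or has at most three arcs.
\end{itemize}

\section{FK-percolation: preparation}\label{sec:prep}

Fix a measure $\bbP$ as in \eqref{eq:P}, and declare all edges outside $\La_n$ closed.

\subsection{The defect set and the skeleton}

Let $\delta\in(0,1)$ be a small constant, chosen in Proposition~\ref{prop:peierls}. Put a token on each edge of $\La_n$ with probability $\delta$, independently of everything else; we still write $\bbP$ for the joint law. An edge is \emph{marked} if it carries a token, or lies outside $\La_n$, or, in Case II, is closed.

Two loops are \emph{linked} if they visit a common marked edge. A loop is \emph{revealed} if a chain of links joins it to a loop visiting an edge outside $\La_n$. The \emph{defect set} $D$ is the set of edges visited by revealed loops, and $M$ is the set of marked edges of $D$. In particular, $D$ contains all interfaces attached to the boundary. The tokens will keep these interfaces revealed when we cut them in Section~\ref{sec:shift}.

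A \emph{region} is a component $U$ of the complement of the revealed loops. An unrevealed loop cannot separate two linked loops, so it surrounds no revealed loop. Removing from $U$ the unrevealed loops and their interiors therefore leaves a connected set met by no loop. This set contains exactly one primal or dual cluster $\mathcal C_U$, and every loop bounding $U$ borders $\mathcal C_U$. Call $U$ \emph{wired} if $\mathcal C_U$ is primal, and \emph{free} otherwise.

Let $W$ and $F$ be the sets of edges outside $D$ that lie in wired and free regions, respectively. Let $\eta$ be equal to $\omega$ on $D$, open on $W$ and closed on $F$. We call $(\eta,M)$ the skeleton of the configuration.

\begin{definition}
Consider a pair $s=(\eta,M)$ of a configuration and a set of marked edges. Assume that all edges outside $\La_n$ are closed and in $M$ and, in Case II, that all closed edges are in $M$. A loop of $\eta$ is \emph{essential} if it is not elementary or visits $M$. The pair is a \emph{skeleton} if each essential loop is joined by a chain of links to the outside of $\La_n$.
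\end{definition}

\begin{lem}\label{lem:skel}
The skeleton of a configuration is a skeleton, and its essential loops are the revealed loops. In Case II, $F=\emptyset$.

A given skeleton $s=(\eta,M)$ occurs if and only if the states and marks agree with $s$ on the edges visited by its essential loops. Conditionally on $s$, the law of $\omega$ outside $D$ is $\phi^1_W\otimes\phi^0_F$.
\end{lem}

In particular, whether an edge belongs to $D$, $W$ or $F$ is determined by $s$ within distance $2$ of that edge.

\begin{proof}
Revealed loops are loops of $\eta$ and visit $M$. Any other loop of $\eta$ lies in a region, say a wired one. An edge that it visits is either in $W$, or has its second arc revealed. In the latter case the part of the tile between the arcs is on the primal side of that arc, so the edge is open. By ($\ast$) the loop is elementary. It avoids $M$, because both arcs of an edge of $M$ are revealed.

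In Case II, let $U$ be a free region. All edges of $\mathcal C_U$ are marked, so the loops bordering $\mathcal C_U$ are joined by chains of links, and all of them are revealed. Hence $U$ contains no unrevealed loop, and $F=\emptyset$. This proves the first two assertions.

Suppose now that a marked configuration agrees with a skeleton $s$ on the edges visited by the essential loops of $s$. These loops are then revealed. No other loop is, since both arcs of an edge of $M$ are essential. So the regions and their types are determined by $s$. The remaining loops of $\eta$ are elementary, so each borders the cluster $\mathcal C_U$ of its region. Their edges are thus open in wired regions and closed in free ones, and the skeleton of the configuration is $s$. The converse is clear.

Finally, two vertices of $\partial\La_n$ are connected if and only if the outer boundaries of their clusters are the same loop. These loops are revealed, so $B(\omega)=B(\eta)$. The unrevealed loops that meet $W$ are the same as if all edges outside $W$ were open. Likewise, those meeting $F$ are the same as if all edges outside $F$ were closed. The conditional law follows from \eqref{eq:euler}.
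\end{proof}

\subsection{A Peierls estimate}

\begin{prop}\label{prop:peierls}
There exist $\delta,K>0$ such that, for every $m\ge1$ and every box $Q=z+\La_m\subset\La_{n-1}$,
\[
\bbP\big[|D\cap Q|>Km\big]\le e^{-m}.
\]
\end{prop}

Let $\ell$ be a large even integer, and partition the tiles into square \emph{blocks} of $\ell\times\ell$ tiles. For a block $b$, let $b^+$ be the concentric square of $3\ell\times3\ell$ tiles. Blocks are \emph{aligned} if their squares $b^+$ belong to a common periodic tiling of the plane; there are nine classes of aligned blocks.

In Case I, call $b$ \emph{crossed} if some loop visits $b$ and leaves $b^+$. In Case II, call it crossed if a dual-open path joins $b$ to the boundary of $b^+$.

\begin{lem}\label{lem:chess}
There exist $c,C>0$, independent of $\ell$, such that for distinct aligned blocks $b_1,\dots,b_j$ with $b_i^+\subset Q$,
\[
\phi^0_Q[b_1,\dots,b_j\text{ are crossed}]\le e^{Cm}\big(C\ell^2e^{-c\ell}\big)^j .
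\]
\end{lem}

\begin{proof}
In Case II, a block is crossed with probability at most $C\ell^2e^{-c\ell}$ whatever the configuration outside $b^+$, and the claim follows. Consider Case I.

\medskip\noindent\textbf{Step 1: reflection positivity.}
Let $\bbT$ be a torus made of $k\times k$ squares of $3\ell\times3\ell$ tiles, with $k$ even and large. Embed $Q$ in $\bbT$ so that the $b_i^+$ are among these squares. Define
\[
\phi_\bbT[\omega]\propto\sqrt q^{\,\#\text{contractible loops}}\;2^{\#\text{non-contractible loops}}.
\]
This measure has finite energy. Given that the edges leaving $Q$ are closed, it induces $\phi^0_Q$ on $Q$. Hence $\phi^0_Q[A]\le e^{Cm}\phi_\bbT[A]$ for all events $A$ in $Q$.

Write $\sqrt q=2\cosh\beta$ with $\beta>0$. Orient the loops, and give each arc weight $e^{\beta/4}$ if it turns left and $e^{-\beta/4}$ if it turns right. A contractible loop then has weight $e^{\pm\beta}$, and a non-contractible one has weight $1$. Summing over orientations gives back $\phi_\bbT$.

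Cut $\bbT$ into two halves along two antipodal lines of tile sides, and let $\vartheta$ be the reflection exchanging the halves. Composing $\vartheta$ with the reversal of all orientations preserves the weights of the arcs. It also fixes the direction in which each loop crosses the cut. So, for functions $f,f'$ of the edges in one half,
\[
\phi_\bbT[f\cdot(f'\circ\vartheta)]\propto\sum_\alpha Z_\alpha(f)Z_\alpha(f'),
\]
where $Z_\alpha(f)$ is the weighted sum of $f$ over oriented configurations of that half with crossing directions $\alpha$. Thus $\phi_\bbT$ is reflection positive.

The chessboard estimate \cite[Theorem 5.8]{Bis} now states the following. Let $A_i$ be events in a reference square, and let $\vartheta_t$ carry that square to the square $t$ by successive reflections. Then, for distinct squares $t_i$,
\[
\phi_\bbT\Big[\bigcap_i\vartheta_{t_i}A_i\Big]\le\prod_i\mathfrak z(A_i),
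\qquad\text{where }\mathfrak z(A)=\phi_\bbT\Big[\bigcap_t\vartheta_tA\Big]^{1/k^2}.
\]
For midpoints $u,u'$ of tile sides on the boundary of the reference square, let $A_{u,u'}$ be the event that a piece of loop inside the square joins $u$ to $u'$ and visits the central block. The central block is crossed only if one of these $C\ell^2$ events occurs. It is therefore enough to show that $\mathfrak z(A_{u,u'})\le e^{-c\ell}$ for $k$ large.

\medskip\noindent\textbf{Step 2: the disseminated event.}
Cut the torus open into a planar square $\Sigma$. This affects $O(k\ell)$ loops, so $\phi_\bbT\le e^{Ck\ell}\phi^i_\Sigma$ for $i=0,1$.

Under $\phi^0_\Sigma$, the probability that $j'$ given vertices lie in distinct clusters, each reaching distance $d$, is at most $e^{-cdj'}$. Indeed, reveal the clusters one by one. Each leaves free boundary conditions behind, so \eqref{eq:exp} applies to the next. The same bound holds for dual clusters under $\phi^1_\Sigma$.

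On $\bigcap_t\vartheta_tA_{u,u'}$, the pieces of loop in neighbouring squares have matching endpoints. There are two possibilities.
\begin{itemize}
\item If $u$ and $u'$ lie on the same side or on adjacent sides, the pieces close up into loops spanning two or four squares. At least $k^2/8$ of these loops are contained in $\Sigma$, and their interiors are disjoint. Each visits two central blocks, so the cluster bordering it from inside has diameter at least $c\ell$. That cluster contains a prescribed vertex next to an image of $u$. Whether these clusters are primal or dual is determined by $u$ and $u'$.
\item If $u$ and $u'$ lie on opposite sides, the pieces form $k$ curves crossing $\Sigma$, one in each row, say. Along each curve runs an open path from a prescribed vertex. The paths in the odd rows are separated by the curves in the even rows. This gives $k/2$ distinct clusters of diameter at least $ck\ell$.
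\end{itemize}
In both situations $\mathfrak z(A_{u,u'})^{k^2}\le e^{Ck\ell-ck^2\ell}$. Taking $k$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peierls}]
Closing an edge decreases the weight \eqref{eq:P} by a bounded factor. Once the edges leaving $Q$ are closed, $B$ does not depend on the configuration in $Q$. Hence $\bbP[A]\le e^{Cm}\phi^0_Q[A]$ for all events $A$ depending on $\omega$ in $Q$.

Call $b$ \emph{interior} if $b^+\subset Q$, and \emph{bad} if it is crossed or $b^+$ contains a token. Set $\eps=C\ell^2e^{-c\ell}+9\ell^2\delta$. Among any $j$ interior blocks, at least $j/9$ are aligned. By Lemma~\ref{lem:chess}, if $\eps\le1$, the $j$ blocks are all bad with probability at most $e^{Cm}\eps^{j/9}$.

Let $\mathfrak B$ be the set of interior blocks meeting $D$. From any edge of $D$, there is a path of tiles to the outside of $\La_n$ that follows revealed loops and changes loop only at marked edges.

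Suppose that this path starts in $b\in\mathfrak B$ and that $b^+$ contains no token. In Case I, it follows a single loop until it leaves $b^+$. In Case II, it changes loop only at closed edges, so it follows a single dual cluster. Either way $b$ is crossed. Thus all blocks of $\mathfrak B$ are bad.

The same paths show that each component of $\mathfrak B$ touches one of the at most $Cm$ non-interior blocks meeting $Q$. There are at most $C^{j+m}$ sets of $j$ blocks with this property, with $C$ independent of $\ell$. Therefore
\[
\bbP[|\mathfrak B|\ge K'm]\le\sum_{j\ge K'm}C^{j+m}e^{Cm}\eps^{j/9}\le e^{-m},
\]
provided that we choose $\ell$ large, then $\delta$ small, then $K'$ large. Since $|D\cap Q|\le\ell^2(|\mathfrak B|+Cm)$, the result follows.
\end{proof}

The constants $\delta$ and $K$ are fixed from now on.

\subsection{The weight of a skeleton}

Let $k'(\eta)$ be the number of clusters of $\eta$ that contain at least one edge.

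\begin{lem}\label{lem:weight}
The law of the skeleton is
\[
\bbP[s]\propto B(\eta)\,q^{k'(\eta)}\,e^{H(s)},\qquad H(s)=\sum_{z\in\La_{n+1}}g(z,s),
\]
where $g$ has the following properties.
\begin{itemize}
\item[(a)] $|g(z,s)|\le Ce^{-c\dist(z,D)}$.
\item[(b)] If $s$ in $z+\La_R$ is a translate of $s'$ in $z'+\La_R$, then $|g(z,s)-g(z',s')|\le Ce^{-cR}$.
\end{itemize}
\end{lem}

\begin{proof}
For $e\in D$, let $m_e$ be $\delta$ if $e\in M$ and $1-\delta$ otherwise, except that $m_e=1$ for closed edges in Case II. By Lemma~\ref{lem:skel},
\[
\bbP[s]\propto\frac{B(\eta)\,y^{|\eta|}q^{k(\eta)}\prod_{e\in D\cap\La_n}m_e}{\phi^1_W[\text{all open}]\;\phi^0_F[\text{all closed}]}.
\]
Order the edges lexicographically by their midpoints, and set $X_{\ge e}=\{e'\in X:e'\ge e\}$. Then $\phi^1_W[\text{all open}]=\prod_{e\in W}\phi^1_{W_{\ge e}}[e\text{ open}]$, and similarly for $F$. Define
\begin{align*}
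h(z,s)=\1_{\{z\text{ isolated in }\eta\}}\log q+\sum_e\Big(&\eta_e\log y+\1_{e\in D}\log m_e\\
&-\1_{e\in W}\log\phi^1_{W_{\ge e}}[e\text{ open}]-\1_{e\in F}\log\phi^0_{F_{\ge e}}[e\text{ closed}]\Big),
\end{align*}
the sum being over the two edges leaving $z$ upwards and to the right. The formula of the lemma holds with $h$ in place of $g$, since the edges and vertices outside $\La_n$ contribute a constant. By finite energy and \eqref{eq:mix}, $h$ is bounded and satisfies (b).

If $z+\La_R$ avoids $D$, its edges are all in $W$ or all in $F$. By \eqref{eq:mix}, $h(z,s)$ is then within $Ce^{-cR}$ of a constant, $f_1$ or $f_0$ respectively. In Case II only $f_1$ occurs.

In Case I we have $f_0=f_1$. Indeed, the same product formula, applied with $W$ or $F$ equal to $E(\La_m)$, shows that the wired and free partition functions of $\La_m$ are $\exp(f_1(2m)^2+O(m))$ and $\exp(f_0(2m)^2+O(m))$. Their ratio is $e^{O(m)}$. In both cases, $g=h-f_1$ has the required properties.
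\end{proof}

\begin{lem}\label{lem:close}
Let $s$ be a skeleton, and let $Y\subset E(\La_n)$ be such that each component of $Y$ meets $D$. Closing and marking the edges of $Y$ produces a skeleton $s^Y$, and $\bbP[s^Y]\ge e^{-C|Y|}\bbP[s]$.
\end{lem}

\begin{proof}
In $s^Y$, all loops through a given component of $Y$ are joined by chains of links. Loops that avoid $Y$ are unchanged. A loop of $s$ that meets $Y$ is split into pieces, each contained in a new loop through $Y$. These pieces, and the components of $Y$ that they join, are all connected by chains of links in $s^Y$.

Thus every chain of links in $s$ yields one in $s^Y$. Each component of $Y$ is visited by an essential loop of $s$, so $s^Y$ is a skeleton.

By Lemma~\ref{lem:weight}(b), $|H(s)-H(s^Y)|\le\sum_zCe^{-c\dist(z,Y)}\le C|Y|$. Each of $B$ and $q^{k'}$ loses at most a factor $q$ per closed edge.
\end{proof}

\section{FK-percolation: shifting argument}\label{sec:shift}

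This section is devoted to the following delocalisation estimate.

\begin{prop}\label{prop:main}
For every edge $e$ of $\La_{n/4}$, we have $\bbP[e\in D]\le C/\sqrt n$.
\end{prop}

We draw concentric rings around centres that perform an auxiliary random walk. When the skeleton crosses a ring in a standard way, we may change the corresponding step of the walk and move the inside of the ring along with it.

\subsection{Standard cuts}

Set $a=100$, $N=\lfloor n/(24a)\rfloor$ and $\rho_j=a(\lfloor n/(2a)\rfloor-3j)$ for $1\le j\le N$. Let $v=(v_1,\dots,v_N)$ be i.i.d.\ uniform in $\{0,1\}^2$ and independent of the skeleton. Put $o_j=v_1+\dots+v_j$, with $o_0=0$.

The $j$th \emph{ring} is formed of the $a\times a$ squares of the grid $o_{j-1}+a\bbZ^2$ that lie in $o_{j-1}+\La_{\rho_j}$ and touch its boundary. These squares are called \emph{cells}. At cut $j$, an edge is
\begin{itemize}
\item \emph{inner} if it lies in $I_j=o_j+\La_{\rho_j-a/2}$;
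\item \emph{outer} if it is not in the interior of $o_{j-1}+\La_{\rho_j}$;
\item a \emph{collar} edge otherwise.
\end{itemize}
Each collar edge is assigned to the cell containing it, cells being taken closed on their left and bottom sides only. Note that $I_j$ moves with $v_j$, while the ring does not.

\begin{definition}
Let $G$ be a constant, chosen in Lemma~\ref{lem:many}. Cut $j$ is \emph{standard} for $(s,v)$ if the cells can be given labels $0$, $1$ or \emph{gate}, with at most $G$ gates, so that:
\begin{itemize}
\item[(S1)] the collar edges of gates are closed and marked, and those of a cell labelled $i\in\{0,1\}$ are unmarked and in state $i$;
\item[(S2)] if a cell $S$ is labelled $i\in\{0,1\}$, then all outer edges $e$ with $\dist(e,S)\le10$, and all inner edges $e$ with $\dist(e-v_j,S)\le10$, are unmarked and in state $i$.
\end{itemize}
\end{definition}

The labels are determined by $(s,v)$. By (S2), consecutive cells that are not gates have the same label. A \emph{run} is a maximal sequence of consecutive cells with the same label. The collar edges of a run form a connected set, and those of two runs with the same label are at distance at least $40$.

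If cut $j$ is standard and $v_j'\in\{0,1\}^2$, define the \emph{move at $j$} as follows. Replace $v_j$ by $v'_j$, translate the states and marks of the inner edges by $v_j'-v_j$, and keep those of the outer edges. Fill the new collar according to (S1), with the same labels.

\begin{lem}\label{lem:move}
A move turns a skeleton into a skeleton, and it preserves $B(\eta)$ and $k'(\eta)$.
\end{lem}

\begin{proof}
The open collar edges of a run labelled $1$ form a connected graph. By (S2), this graph is attached to exactly one cluster of the inner configuration and one of the outer configuration. Both clusters contain edges, and neither depends on $v_j$. There are no other open collar edges. So the clusters of $\eta$ that contain an edge arise from the inner and outer clusters by gluings independent of $v_j$. This proves the claims on $B$ and $k'$.

We turn to the skeleton property. In Case II no cell is labelled $0$, so all closed edges remain marked. Remove the collar tiles. What is left of the loops consists of closed loops and of \emph{strands} with both ends on the collar, all determined by the inner and outer configurations.

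Call a strand \emph{trivial} if its tiles are unmarked and all in the same state; it then has at most three arcs. By (S2) and ($\ast$), a strand with an end within distance $5$ of a cell that is not a gate is trivial. Hence each end of a non-trivial strand leads into a run of gates, and this run does not depend on $v_j$.

Consider next a loop passing through a collar tile that is not in a gate. By (S1), (S2) and ($\ast$), it turns around a single vertex, on unmarked tiles, until it closes or enters a collar tile of a gate. This has two consequences. First, a loop that visits the collar, but no collar tile of a gate, is not essential. Second, between two successive visits to such tiles, a loop either follows a non-trivial strand or makes at most three unmarked arcs. In the latter case it returns to the same run.

Form a graph whose vertices are the essential loops avoiding the collar, the non-trivial strands and the runs of gates. Join two loops or strands if they share a marked edge, and join each strand to the runs at its ends. All loops through the collar tiles of a run of gates are joined by chains of links. By the previous paragraph, the pair is therefore a skeleton if and only if this graph is connected. The graph does not depend on $v_j$.
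\end{proof}

We will also use the boxes $Q_j=o_{j-1}+\La_{\rho_j+a}$ and the \emph{zones}
\[
V_0=\La_{n+2}\setminus Q_1,\qquad V_j=Q_j\setminus Q_{j+1}\quad(1\le j<N),\qquad V_N=Q_N.
\]
Ring $j$ lies in $V_j$, at distance at least $a-1$ from the other zones.

\begin{lem}\label{lem:many}
There exist constants $G,\eps>0$ such that, with probability at least $1-Ce^{-cn}$, at least $\eps N$ cuts are standard.
\end{lem}

\begin{proof}
Fix $v$, and let $s$ be a skeleton with $|D\cap\La_{n-1}|\le Kn$. At least $N/2$ indices $j\in\{1,\dots,N\}$ satisfy $|D\cap V_j|\le100aK$. Call them \emph{quiet}.

For a quiet $j$, say that a cell of ring $j$ is \emph{hit} if it is within distance $20$ of $D$. Declare as gates the hit cells and all cells touching them. Their number is at most a constant, which we take as $G$. Let $Y_j$ consist of the collar edges of the gates and of all edges within distance $20$ of a hit cell. Then $|Y_j|\le C$, and each component of $Y_j$ meets $D$.

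A cell that is not a gate is at distance at least $a$ from all hit cells. Its $20$-neighbourhood avoids $D$, so $s$ is constant and unmarked there. Moreover, $Y_j$ meets this neighbourhood only in collar edges of gates. Hence closing and marking $Y_j$ makes cut $j$ standard. It has no effect on whether the other cuts are standard.

Let $k=\lceil\eps N\rceil$, and let $\mathcal B$ be the set of skeletons with $|D\cap\La_{n-1}|\le Kn$ and fewer than $k$ standard cuts. For $s\in\mathcal B$ and a set $J$ of $k$ quiet indices, close and mark $\bigcup_{j\in J}Y_j$. By Lemma~\ref{lem:close}, the result $s'$ is a skeleton and $\bbP[s']\ge C^{-k}\bbP[s]$.

Each $s\in\mathcal B$ allows at least $(N/2k)^k$ choices of $J$. Conversely, $s'$ has fewer than $2k$ standard cuts and they include $J$, which leaves at most $4^k$ choices of $J$. Given $s'$ and $J$, the gates are known, so $s$ is known outside $Ck$ edges. Thus $s'$ arises from at most $C^k$ pairs $(s,J)$. It follows that
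\[
\bbP[\mathcal B]\le(Ck/N)^k\le2^{-k}
\]
for $\eps$ small. Proposition~\ref{prop:peierls} completes the proof.
\end{proof}

\subsection{Independent shifts}

A move at $j$ leaves the earlier cuts unchanged, and translates the later ones together with their centres. So moves preserve the set $\mathcal J$ of standard cuts, and they commute. They partition the pairs $(s,v)$ into \emph{orbits}, each parametrised by $(v_j)_{j\in\mathcal J}\in(\{0,1\}^2)^{\mathcal J}$. By Lemmas~\ref{lem:weight} and~\ref{lem:move},
\begin{equation}\label{eq:orbit}
\text{conditionally on the orbit, the law of $(v_j)_{j\in\mathcal J}$ is proportional to $e^H$.}
\end{equation}
Write $\partial_j$ for the difference operator associated with any change of $v_j$. Bounds on $\partial_jH$ and $\partial_j\partial_kH$ are meant uniformly over such changes and over the orbit.

Call an orbit \emph{good} if $|\mathcal J|\ge\eps N$ and it contains a pair $(s^*,v^*)$ whose defect set $D^*$ satisfies
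\begin{equation}\label{eq:good}
|D^*\cap\La_{n-1}|\le Kn,\qquad|D^*\cap Q|\le K\lceil\sqrt n\rceil
\end{equation}
for all boxes $Q\subset\La_{n-1}$ of radius $\lceil\sqrt n\rceil$. By Proposition~\ref{prop:peierls} and Lemma~\ref{lem:many}, the orbit is good with probability at least $1-Ce^{-c\sqrt n}$.

\begin{lem}\label{lem:reg}
For each good orbit, there is a set $\mathcal J'\subset\mathcal J$ with $|\mathcal J'|\ge\eps N/2$ such that, for distinct $j,k\in\mathcal J'$,
\begin{equation}\label{eq:reg}
|\partial_jH|\le C,\qquad|\partial_j\partial_kH|\le Ce^{-c|j-k|}.
\end{equation}
\end{lem}

\begin{proof}
A move at $j\ne i$ either fixes or translates the zone $V_i$. It acts in the same way on the skeleton within distance $|i-j|+2$ of $V_i$. In particular, it preserves $|D\cap V_i|$.

A move at $i$ changes $|D\cap V_i|$ by at most a constant. Indeed, by (S1) and (S2), the defect edges within distance $5$ of the collar are within distance $20$ of a gate. The other defect edges are fixed or translated.

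Let $n_i$ be the maximum of $|D\cap V_i|$ over the orbit. By the above and \eqref{eq:good}, $\sum_in_i\le Cn$. Let $\gamma>0$ be half of the constant $c$ in Lemma~\ref{lem:weight}, and set
\[
H_i=\sum_{z\in V_i\cap\La_{n+1}}g(z,s),\qquad
w_i=\max_{\rm orbit}\sum_{z\in V_i\cap\La_{n+1}}e^{-\gamma\dist(z,D)}.
\]
Since $\dist(V_i,V_k)\ge|i-k|-1$, we have $w_i\le C\sum_kn_ke^{-\gamma|i-k|/2}$. Hence $\sum_iw_i\le Cn$.

We claim that
\begin{equation}\label{eq:Hi}
|\partial_jH_i|\le Ce^{-\gamma|i-j|}w_i\qquad\text{for all $i$ and all $j\in\mathcal J$}.
\end{equation}
For $i=j$ this follows from Lemma~\ref{lem:weight}(a). For $i\ne j$, match each $z\in V_i$ with its image $z'$ under the move $s\mapsto s'$, and write $D'$ for the new defect set. The geometric mean of the bounds given by (a) and (b) yields
\[
|g(z,s)-g(z',s')|\le Ce^{-\gamma|i-j|}\big(e^{-\gamma\dist(z,D)}+e^{-\gamma\dist(z',D')}\big).
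\]
Summing over $z$ gives \eqref{eq:Hi}.

Set $E_j=\sum_ie^{-\gamma|i-j|/2}w_i$. Summing \eqref{eq:Hi} over $i$ gives $|\partial_jH|\le CE_j$. Also, $|\partial_j\partial_kH_i|$ is at most twice the smaller of the bounds \eqref{eq:Hi} for $j$ and for $k$. Since
\[
\max\{|i-j|,|i-k|\}\ge\tfrac12|i-j|+\tfrac14|j-k|,
\]
we obtain $|\partial_j\partial_kH|\le Ce^{-\gamma|j-k|/4}E_j$. Finally $\sum_jE_j\le Cn$, so at least half of the indices in $\mathcal J$ have $E_j$ bounded by a constant. Let $\mathcal J'$ be the set of these indices.
\end{proof}

\begin{lem}\label{lem:coins}
Let $v\in(\{0,1\}^2)^m$ have law proportional to $e^H$, where $H$ satisfies \eqref{eq:reg} for all distinct $j,k$. Then $v$ can be coupled with a random set $J\subset\{1,\dots,m\}$ so that:
\begin{itemize}
\item[(i)] given $J$ and $(v_j)_{j\notin J}$, the variables $(v_j)_{j\in J}$ are i.i.d.\ uniform;
\item[(ii)] $|J|\ge\alpha m$ with probability at least $1-C'/m$.
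\end{itemize}
The constants $\alpha,C'>0$ depend only on those in \eqref{eq:reg}.
\end{lem}

\begin{proof}
For an interval $I$, let $v^I$ be equal to $v$ on $I$ and to $0$ elsewhere. Define $\Psi_{[j,j]}=H(v^{[j,j]})-H(0)$ and, for $j<k$,
\[
\Psi_{[j,k]}=H(v^{[j,k]})-H(v^{[j+1,k]})-H(v^{[j,k-1]})+H(v^{[j+1,k-1]}).
\]
Summing first over $j$ and then over $k$ shows that $H(v)=H(0)+\sum_I\Psi_I$. Each $\Psi_I$ depends only on $(v_j)_{j\in I}$, and $|\Psi_I|\le\psi_I:=Ce^{-c|I|}$ by \eqref{eq:reg}.

Set $u_I=e^{\Psi_I+\psi_I}-1\in[0,e^{2\psi_I}-1]$. Then
\[
e^{H(v)}\propto\prod_I(1+u_I)=\sum_{\mathcal I}\prod_{I\in\mathcal I}u_I,
\]
where the sum is over all families $\mathcal I$ of intervals. Sample $(v,\mathcal I)$ proportionally to $\prod_{I\in\mathcal I}u_I$, and let $J$ be the set of indices not covered by $\mathcal I$. Given $\mathcal I$, the weight does not depend on $(v_j)_{j\in J}$. This proves (i).

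Given $v$, the intervals belong to $\mathcal I$ independently, with probabilities at most $1-e^{-2\psi_I}$. So $J$ dominates the uncovered set $J'$ of an independent family with exactly these probabilities. For some $\alpha>0$, each $j$ belongs to $J'$ with probability $\exp(-2\sum_{I\ni j}\psi_I)\ge2\alpha$. The covariance of the events $\{j\in J'\}$ and $\{k\in J'\}$ is at most $2\sum_{I\ni j,k}\psi_I$, which decays exponentially in $|j-k|$. Chebyshev's inequality gives (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Condition on a good orbit, and let $(s^*,v^*)$ satisfy \eqref{eq:good}, with last centre $o_N^*$. Set
\[
X=(D^*\cap\La_{n/3})-o_N^*.
\]
Every move translates the content of $I_N$ together with $o_N$. Moreover, $|o_N|\le N$, and $I_N$ contains $\La_{n/3+2}$. Hence, for $e$ in $\La_{n/4}$ and any pair in the orbit,
\[
e\in D\iff e-o_N\in X.
\]
By \eqref{eq:good}, $X$ has at most $C\sqrt n$ edges in any box of side $\sqrt n$.

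Condition further on $(v_j)_{j\notin\mathcal J'}$. By \eqref{eq:orbit} and Lemma~\ref{lem:reg}, Lemma~\ref{lem:coins} applies to $(v_j)_{j\in\mathcal J'}$, relabelled in increasing order. It provides a set $J$ with $cn\le|J|\le n$, except with probability $C/n$.

Condition finally on such a $J$ and on $(v_j)_{j\notin J}$. Up to an additive constant, the coordinates of $o_N$ are now independent binomial variables with parameters $|J|$ and $1/2$. So, for some point $\bar x$, the conditional probability of $\{o_N=x\}$ is at most $\frac Cn\exp(-c|x-\bar x|^2/n)$. Splitting the plane into boxes of side $\sqrt n$, we bound the conditional probability of $\{e\in D\}$ by
\[
\sum_{x:\,e-x\in X}\frac Cn\,e^{-c|x-\bar x|^2/n}\le\frac Cn\sum_{z\in\bbZ^2}C\sqrt n\,e^{-c|z|^2}\le\frac C{\sqrt n}.
\]
The excluded events have total probability at most $Ce^{-c\sqrt n}+C/n$. \qed

\section{The upper bounds}\label{sec:upper}

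Let $d\ge0$ be the largest integer such that $\La_d$ contains no edge of $D$. Each edge of $D$ is joined within $D$ to the outside of $\La_n$. So if $d<k\le n$, then $D$ contains one of the $Ck$ edges incident to $\partial\La_k$. Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:d}
\bbP[d<k]\le Ck/\sqrt n\qquad\text{for all }k\ge1,
\end{equation}
the bound being trivial for $k\ge\sqrt n$. Consequently,
\begin{equation}\label{eq:error}
\bbP[d<4r]+\bbE[e^{-cd}]\le\frac{Cr}{\sqrt n}+\sum_{k\ge0}e^{-ck}\,\frac{C(k+1)}{\sqrt n}\le\frac{Cr}{\sqrt n}.
\end{equation}
When $d\ge1$, all edges of $\La_d$ lie in the same region, which we call $U$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fk}]
Let $\la$ be the probability that $d\ge1$ and $U$ is free. Condition on a skeleton with $d\ge4r$. By Lemma~\ref{lem:skel} and \eqref{eq:mix}, the law of $\omega$ in $\La_{d/2}$ is within $Ce^{-cd}$ of $\phi^0$ if $U$ is free, and of $\phi^1$ if $U$ is wired. Average over the skeleton and use \eqref{eq:error}.
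\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:potts}]
Sample $\sigma$ from $\omega$ by the Edwards--Sokal coupling. Define the \emph{phase} to be $0$ if $U$ is free, and the colour of $\mathcal C_U$ if $U$ is wired. If $d=0$, set it to $1$. Let $\la$ be the law of the phase.

The skeleton determines which boundary vertices belong to $\mathcal C_U$. Hence, given the skeleton, the phase is independent of $\omega$. Condition on a skeleton with $d\ge4r$ and on the phase $i$. By \eqref{eq:error}, it suffices to show that the law of $\sigma$ in $\La_{d/4}$ is then within $Ce^{-cd}$ of $\mu^i$.

If $i=0$, we are in Case I. By \eqref{eq:mix}, we may couple $\omega$ with a sample of $\phi^0$ so that they agree in $\La_{d/2}$, except with probability $Ce^{-cd}$. Up to an error of the same order, no cluster joins $\La_{d/4}$ to $\partial\La_{d/2}$. The clusters meeting $\La_{d/4}$ are then the same in the two configurations, and we give them the same uniform colours.

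If $i\ge1$, couple $\omega$ in the same way with a sample of $\phi^1$. Since $\phi^1_W\ge_{\rm st}\phi^1$, the following hold except with probability $Ce^{-cd}$:
\begin{itemize}
\item the two configurations agree in $\La_{d/2}$, and contain there an open circuit around $\La_{d/4}$;
\item no dual circuit surrounds $\La_{d/4}$, either in the sample of $\phi^1$ or among the duals of the edges of $W$ in $\omega$.
\end{itemize}
The open circuit then belongs to $\mathcal C_U$ in $\omega$, and to the infinite cluster in the other configuration. It has colour $i$ in both. All other clusters meeting $\La_{d/4}$ are enclosed by the circuit, so they agree and may be given the same colours.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gibbs}]
Fix $r$. For every $n>r$, the restriction to $\La_r$ of a Gibbs measure is a mixture of restrictions of measures on $\La_n$. That of a thermodynamic limit is a limit of such mixtures. Letting $n\to\infty$, the upper bounds show that the restriction coincides with that of a convex combination of pure phases. The sets of suitable weights $\la$ are non-empty, compact and decreasing in $r$, so they have a common point.
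\end{proof}

\section{The lower bounds}\label{sec:lower}

Consider Dobrushin boundary conditions on $\La_{2n}$. In Case I, the upper half of the boundary is wired (with colour $1$ for the Potts model), the lower half is free, and the interface is the FK interface between them. In Case II, the two halves have colours $1$ and $2$. The interface is then the component attached to the boundary of the set of dual edges separating unequal spins.

In both cases the interface, rescaled vertically by $\sqrt n$, converges to a multiple of a Brownian bridge. See \cite[Theorem 1.3]{DGO1} for Case I, and \cite[Theorem E and (1.10)]{CIV} for Case II. We use only the following consequence: for every $\eps>0$ there exists $A$ such that, for $n$ large,
\begin{equation}\label{eq:tight}
\text{the interface lies in $\mathbb R\times[-A\sqrt n,A\sqrt n]$ with probability at least $1-\eps$.}
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:potts} and~\ref{thm:fk}]
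Both distances are non-decreasing in $r$, so we may assume that $r\le\sqrt n$.

For the Potts model, let $u(k)$ be the probability that $\sigma_{(0,k)}=1$. Condition on the interface. The domain above it has boundary colour $1$, so its vertices have spin $1$ with probability at least $\frac1q+(1-\frac1q)\theta$. The domain below it has free boundary conditions or boundary colour $2$, and there this probability is at most $\frac1q$.

For FK-percolation, let $u(k)$ be the probability that the edge from $(0,k)$ to $(1,k)$ is open. Given the interface, this probability is at least its value under $\phi^1$ above the interface, and at most its value under $\phi^0$ below it. The former value is strictly larger, since $\phi^0\le_{\rm st}\phi^1$ are distinct and invariant under the symmetries of $\bbZ^2$.

Apply \eqref{eq:tight} with $\eps$ small, and set $j_0=\lceil(A+1)\sqrt n/r\rceil$. In both models, $u(j_0r)-u(-j_0r)\ge c$. So there is $j$ with $-j_0\le j<j_0$ such that
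\[
u((j+1)r)-u(jr)\ge\frac c{2j_0}\ge\frac{c'r}{\sqrt n}.
\]
The box $(0,jr)+\La_n$ lies in $\La_{2n}$. The restriction of the Dobrushin measure to it is a mixture of measures with boundary conditions on that box. One of these measures therefore assigns probabilities differing by at least $c'r/\sqrt n$ to two events in $(0,jr)+\La_r$ that are translates of each other.

Any mixture of pure phases is translation invariant, and gives these two events equal probabilities. Its distance to that measure in the window is thus at least $c'r/(2\sqrt n)$.
\end{proof}

\end{document}
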